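\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\d}{{\rm d}}
\newcommand{\Gr}{{\cal G}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\R}{{\cal R}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bc}{\boldsymbol{c}}
\begin{document}

\title{On the discrete Schwarzschild problem for the exact Regge equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schwarzschild problem is considered on the periodic Regge lattice with spacing $a$ and 24 4-simplices per 4-cube. It has been treated so far by replacing the Regge equations with finite-difference Einstein equations, an approximation that has no small parameter near the center. Here all fifteen families of Regge equations are kept.

For any gravitational radius $r_g$ we give the edge lengths in closed form. They satisfy seven families exactly, and the other eight up to the square of the typical defect angle $\alpha=r_ga^2/\max(r,a)^3$, wherever $\alpha$ is small outside the horizon. For $r_g\ll a$ this includes the center, where the defect angles are found explicitly, and an eighth family can be solved exactly.

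The order $\alpha^2$ cannot be improved. A sum rule bounds the residual from below for every stationary, asymptotically Schwarzschild configuration on this lattice. In particular, none of these with positive mass solves the Regge equations exactly, even at large distances only.
\end{abstract}

\section{Introduction}

In Regge calculus \cite{Regge}, space-time is glued from flat 4-simplices, the edge lengths take the place of the metric, and there is one field equation for each edge \cite{Sor,RegWil}. If the edges have a fixed typical length, it is natural to ask what becomes of the Schwarzschild solution and of its singularity.

Wong \cite{Wong} constructed the spatial Schwarzschild geometry from icosahedral shells. Brewin \cite{Bre} and Miller \cite{Mil} substituted the geodesic lengths of continuum solutions into the Regge equations. On general lattices, individual equations can then fail in the same order as the defect angles themselves; see also \cite{BreGen}.

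The problem with a uniform elementary length $a$ was posed by Khatsymovsky \cite{K1}. He replaces the Regge action on the simplest periodic lattice by a finite-difference Hilbert-Einstein action and obtains a Painlev\'e-Gullstrand type metric which is finite at the origin. Both the replacement and the solution hold in the leading order over finite differences. As stated in \cite{K2}, this requires $r\gg a$, and the values at the center are semi-quantitative. The extensions to rotation and charge \cite{K2,K3,K4,K5} use the same approximation, and the recent work \cite{K6} also uses a finite-difference action.

The Regge equations proper were linearized on this lattice by Ro\v{c}ek and Williams \cite{RocWil}; for recent work on the Lorentzian case see \cite{WasAll}. The linearized equations have a gauge symmetry, the displacement of vertices, which curvature breaks \cite{BahDit}. Dittrich and H\"ohn \cite{DitHoh} showed that the second order therefore imposes consistency conditions on the positions of the vertices. We are not aware of an evaluation of these conditions for the field of a mass.

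Our aim is to solve the problem of \cite{K1} for the Regge equations themselves, as accurately as a stationary solution allows. The vertices are labelled by an integer time and by $x\in a\mathbb{Z}^3$. Fifteen edges $\sum_{\mu\in A}\be_\mu$, $\emptyset\neq A\subset\{0,1,2,3\}$, issue from each vertex. One is temporal, seven are spatial, and the remaining seven are called diagonal. The diagonal edge with $A=\{0,1,2,3\}$ is the hyperdiagonal. The flat reference lattice has spatial step $a$ and time step $b$, with $0<b<a$. It has no null triangles or tetrahedra, so the areas $A_t$ and the defect angles $\epsilon_t$ of the triangles are analytic in the squared lengths $s_e$ near it. The discrete form of $\frac12\int R\sqrt{-g}\,\d^4x$ and its derivatives are \cite{Regge,Sor}
\begin{equation}\label{regge}
I=\sum_t A_t\epsilon_t ,\qquad E_e\equiv\frac{\partial I}{\partial s_e}=\sum_{t\supset e}\epsilon_t\frac{\partial A_t}{\partial s_e}.
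\end{equation}
A lattice is stationary if the $s_e$ do not depend on time; sums are then taken per time step. For the temporal edge over $x$ we write $s_e=-n_x^2$ and $H_x=\partial I/\partial n_x=-2n_xE_e$. The equations for a point mass $m$ are
\begin{equation}\label{eom}
E_e=0\ \ \mbox{(spatial and diagonal edges)},\qquad H_x=8\pi Gm\,\delta_{x0}.
\end{equation}

Let $\Gr$ be the decaying Green function of the seven-point Laplacian on $\mathbb{Z}^3$, $-\Delta\Gr=\delta_0$. We put
\begin{equation}\label{sol}
w_x=\frac{\pi r_g}{a}\,\Gr(x/a),\qquad n_x=b\,\frac{1-w_x}{1+w_x},\qquad \ell_{xy}=(1+w_x)(1+w_y)\,|x-y| .
\end{equation}
To the spatial edge $xy$ and to the diagonal edge $xy'$ over it we assign
\begin{equation}\label{static}
s_{xy}=\ell_{xy}^2-\tfrac14(n_x-n_y)^2,\qquad s_{xy'}=s_{xy}-n_xn_y .
\end{equation}
At large $r=|x|$ we have $w\approx r_g/4r$, which is the Schwarzschild metric in isotropic coordinates, and $w<1$ is the exterior of the horizon. With $\rho=\max(r,a)$ and $\alpha=r_ga^2/\rho^3$, the first result reads as follows.

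\medskip\noindent
(I) {\it There are $\alpha_0,C>0$, depending only on $b/a$, with the following property for every $r_g>0$. Let $\alpha\leq\alpha_0$ at a vertex $x$, and let $w<1$ at $x$ and its neighbors. Then the defect angles of (\ref{sol}), (\ref{static}) at $x$ are at most $C\alpha$, and the edges at $x$ satisfy
\begin{equation}\label{upper}
E_e=0\ \mbox{(diagonal)},\quad |E_e|\leq C\alpha^2\ \mbox{(spatial)},\quad |H_x-4\pi r_g\delta_{x0}|\leq Ca\alpha^2 .
\end{equation}
If $r_g\leq\alpha_0a$, this applies at every vertex. In that case $w$ can also be corrected by $O(r_g^2a/\rho^3)$ so that, in addition, all the temporal equations hold exactly, with $2Gm=r_g[1+O(r_g/a)]$.}

\medskip\noindent
The second result concerns all stationary lattices whose curvature approaches the Schwarzschild one, in the sense defined in Section \ref{next}. They need not be static or of the form (\ref{sol}).

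\medskip\noindent
(II) {\it Let a stationary lattice be asymptotically Schwarzschild with $r_g>0$. If $E_e=O(r^{-6})$, then the sum over the edges joining the planes $x^1=R$ and $x^1=R+a$ obeys
\begin{equation}\label{sumrule}
\sum_{\rm cross}E_e=-\frac{3\pi}{64}\,\frac{ab\,r_g^2}{R^4}+o(R^{-4}),\qquad R\to\infty .
\end{equation}
In all cases
\begin{equation}\label{lower}
\limsup_{r\to\infty}\frac{|E_e|}{\alpha^2}\geq\frac{3b}{256\,a},
\end{equation}
so the vacuum Regge equations cannot hold everywhere outside a bounded region.}

\medskip
In Section \ref{general}, the Regge equations for static lattices are reduced exactly to three dimensions. In Section \ref{leading}, we solve them in the leading order over defect angles, find the curvature at the center and prove (I). In Section \ref{next}, we turn to the next order and prove (II). In the derivations $a=1$. We write $D_i$ for the forward difference and $D^j$ for any product of $j$ differences.

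\section{General form of the static lattice}\label{general}

Take any three-dimensional triangulation with ordered vertices, edge lengths $\ell_e$ and numbers $n_x>0$. Extend $n$ affinely over each tetrahedron $T$, assuming $|\nabla n|<2$, and form the block
\begin{equation}
\{(\tau,X):\ X\in T,\ |\tau|\leq n(X)/2\}
\end{equation}
in Minkowski space. The blocks are glued along their vertical walls into a layer, and copies of the layer are stacked top to bottom. We call the result a static lattice. Blocks with trapezoidal faces are familiar from Regge cosmology \cite{ColWil}.

Each block is cut into four 4-simplices in the standard way \cite{Bar}. The cutting hyperplanes pass through the lower ends of the first one, two or three temporal edges and the upper ends of the rest. For the cubic lattice with six tetrahedra per cube, this gives our four-dimensional lattice. The squared lengths are (\ref{static}).

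There are three kinds of triangles. Those inside a vertical wall have no defect, since only two flat blocks meet there. The two halves of the trapezoid over a spatial edge $e$ both carry the three-dimensional defect angle $\epsilon_e$ of the lengths $\ell$. At a triangle $f$ of a spatial leaf four blocks meet, and adding the boosts by which their tops and bottoms fail to be orthogonal to the wall gives
\begin{equation}\label{epsf}
\epsilon_f=2\sum_{T\supset f}{\rm arsinh}\,\frac{\partial_\nu n}{\sqrt{4-|\nabla n|^2}}\bigg|_T .
\end{equation}
Here $\nu$ is the outward normal of $T$ at $f$. The sign corresponds to $\frac12R\sqrt{-g}=-N''$ for the metric $-N^2\d\tau^2+\d X^2$.

A timelike triangle with squared sides $s_1,s_2,s_3$ has $\partial A/\partial s_1=(s_1-s_2-s_3)/16A$. One half of the trapezoid over $xy$ has squared sides $-n_x^2,s_{xy},s_{xy'}$ and area $n_x\ell/2$, where $\ell=\ell_{xy}$. For it
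\begin{equation}
\frac{\partial A}{\partial s_{xy'}}=\frac{n_x-n_y}{8\ell},\qquad
\frac{\partial A}{\partial s_{xy}}=\frac{n_x+n_y}{8\ell},\qquad
\frac{\partial A}{\partial n_x}=\frac{\ell}{2}+\frac{n_x^2-n_y^2}{8\ell},
\end{equation}
and the other half follows by exchanging $x$ and $y$. The two derivatives over $s_{xy'}$ cancel. Hence {\it the equations for all the diagonal edges hold identically on a static lattice}. The remaining expressions are, exactly,
\begin{eqnarray}
E_e&=&\frac{n_x+n_y}{4\ell_e}\,\epsilon_e+\frac14\sum_{f\supset e}\epsilon_f\cot\vartheta_{ef},\qquad e=xy,\label{Ee}\\
H_x&=&\sum_{y}\epsilon_{xy}\left(\frac{\ell_{xy}}{2}+\frac{n_x^2-n_y^2}{8\ell_{xy}}\right).\label{Hx}
\end{eqnarray}
Here $\vartheta_{ef}$ is the angle opposite to $e$ in the triangle $f$ with squared sides $s$. These formulas stay analytic when $n$ passes through zero. If the lengths $\ell$ are flat and $n$ is an affine function, all the defects vanish.

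We shall need the variation of $\epsilon_e$ about a flat triangulation under the discrete conformal change $\delta\ell_{xy}=\frac12(u_x+u_y)\ell_{xy}$ \cite{RocWil,Gli}. Extend $u$ affinely over the tetrahedra and define
\begin{equation}
J_fu=\sum_{T\supset f}\partial_\nu u|_T,\qquad L_eu=\sum_{f\supset e}d_{ef}J_fu,\qquad d_{ef}=\tfrac12\ell_e\cot\vartheta_{ef}.
\end{equation}
Thus $d_{ef}$ is the signed distance from the circumcenter of $f$ to $e$. Both $J_f$ and $L_e$ annihilate affine functions. We have
\begin{equation}\label{conf}
\delta\epsilon_e=L_eu,\qquad \sum_{e\ni x}\ell_eL_eu=-4\Delta u(x),\qquad \Delta u(x)\equiv\sum_yc_{xy}(u_y-u_x),
\end{equation}
where $c_{xy}$ is the signed area of the circumcentric face dual to $xy$, divided by $\ell_{xy}$. Such variations, and this Laplacian in particular, were studied by Glickenstein \cite{Gli}. A short derivation follows.

If $u=u_0+\bc\cdot X$ in $T$, the change of lengths is produced by the conformal Killing field $u_0X+(\bc\cdot X)X-\frac12X^2\bc$. This field preserves the angles between the faces but bends the faces. On a face $f$ with circumcenter $C_f$ and circumradius $R_f$, its normal component exceeds the affine function with the same vertex values by $\frac12(\partial_\nu u)(R_f^2-|X-C_f|^2)$. The slope of this bulge at the edge $e$ is $d_{ef}\partial_\nu u$. Flattening the faces therefore changes the dihedral angle at $e$ by $-\sum_fd_{ef}\partial_\nu u$, which gives the first formula.

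For the second, $\frac14\sum_{x\in e\subset f}\ell_ed_{ef}$ is the signed area of the part of $f$ in the circumcentric cell of $x$. The flux of the constant vector $\bc$ out of the part of this cell in $T$ is zero. Summing this statement over $T$ gives the formula.

On any rectangular lattice the six tetrahedra of a box share their circumcenter, so only the axis edges have $c_{xy}\neq0$. On the cubic lattice $\Delta$ is the seven-point Laplacian.

\section{Field equations in the leading order over defect angles}\label{leading}

About a flat triangulation with constant $n$, equations (\ref{epsf}), (\ref{Ee}), (\ref{Hx}) become
\begin{equation}\label{lin}
\epsilon_f=J_f\delta n,\qquad E_e=\frac{n\,\delta\epsilon_e+L_e\delta n}{2\ell_e},\qquad H_x=\frac12\sum_{e\ni x}\ell_e\,\delta\epsilon_e .
\end{equation}
Take $n=b$, a conformal change $u$ and $\delta n=-bu$. By (\ref{conf}), $E_e=0$ for every $u$, and $H_x=-2\Delta u$. So on any flat triangulation all the linearized Regge equations reduce to the single equation
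\begin{equation}\label{poisson}
-\Delta u=4\pi Gm\,\delta_{x0}.
\end{equation}
No expansion over finite differences is involved. On the cubic lattice $u=2\pi r_g\Gr$ with $r_g=2Gm$, which is the first order of (\ref{sol}).

The resulting curvature is unique among static lattices. Indeed, $E_e=0$ in (\ref{lin}) forces $\delta\epsilon_e=-L_e\delta n/b$, so that $-\delta n/b$ obeys (\ref{poisson}). If $\delta n$ decays, the maximum principle fixes it, and with it all the defects.

On the cubic lattice, with $\{i,j,k\}=\{1,2,3\}$, the triangle $(x,x+\be_i,x+\be_i+\be_j)$ has $J_fu=D_ku(x-\be_k)-D_ku(x+\be_i+\be_j)$. The two triangles with the side $(x,x+\be_i+\be_j)$ and a side along $\be_k$ have $J_fu=\sqrt2D_iD_ju(x)$. All the triangles are right-angled, so $d_{ef}$ is zero for the hypotenuse and half the other leg for a leg. Therefore the body diagonals have no defect in this order, and
\begin{equation}
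\epsilon_{x,x+\be_k}=-\sum_{i\neq k}\left[D_iu(x+\be_k)-D_iu(x-\be_i)\right],\qquad
\epsilon_{x,x+\be_i+\be_j}=\sqrt2\,D_iD_ju(x).
\end{equation}

At the center we use $\Gr(1,0,0)=\Gr_0-\frac16$, Watson's value $\Gr_0=\Gr(0)=0.25273\ldots$ \cite{Wat}, and \cite{GlaBoe}
\begin{equation}
\beta\equiv\Gr_0-\Gr(1,1,0)=\frac{7}{12}\Gr_0+\frac{1}{8\pi^2\Gr_0}=0.1975\ldots
\end{equation}
Restoring $a$, the six axis edges and the six face diagonals at the source have
\begin{equation}\label{center}
\epsilon_{\rm axis}=4\pi\beta\,\frac{r_g}{a}\approx2.482\,\frac{r_g}{a},\qquad
\epsilon_{\rm face}=2\sqrt2\,\pi\left(\tfrac13-\beta\right)\frac{r_g}{a}\approx1.207\,\frac{r_g}{a},
\end{equation}
up to $O(r_g^2/a^2)$.

The relation $n^2/b^2=1-4\pi(r_g/a)\Gr+\dots$ confirms the component $g_{00}$ of \cite{K1} to first order. The spatial curvature estimated there is not confirmed. The angles (\ref{center}) give $H_0/a^3=4\pi r_g/a^3$ for the $00$ component of the Einstein tensor, as a mass $m$ in one cell requires. The estimate $R_{1212}\approx-0.40\,r_g/a^3$ of \cite{K1} gives $-1.2\,r_g/a^3$ for the same component.

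We now prove (I), where $w$ itself need not be small. The Green function is positive and has the expansion \cite{Duf}
\begin{equation}\label{duffin}
\Gr(x)=\frac{1}{4\pi r}+\frac{5\sum_i(x^i)^4-3r^4}{32\pi r^7}+O(r^{-5}).
\end{equation}
Hence $w<1$ implies $r_g\leq C\rho$. Also $|D^j\Gr|\leq C\rho^{-1-j}$ for $j\leq4$, and
\begin{equation}\label{west}
\left|D^j\left(w-r_g/4\rho\right)\right|\leq Cr_g\rho^{-3-j},\qquad j\leq2 .
\end{equation}

Let $p$ be the midpoint of the edge $e$ when we deal with $E_e$, and the vertex $x$ when we deal with $H_x$. The point reflection in $p$ is a symmetry of the triangulation. On the finitely many vertices $p+\zeta$ that enter (\ref{Ee}) or (\ref{Hx}) we write
\begin{equation}
w(p+\zeta)=w_*+\bv\cdot\zeta+q^+(\zeta)+q^-(\zeta),
\end{equation}
with $q^+$ even and $q^-$ odd. Here $w_*$ and $\bv$ are the value and the gradient of $r_g/4r$ at $p$; within a few steps of the origin we take $w_*=r_g/4\rho$, $\bv=0$. By (\ref{west}), $w_*$ is bounded and
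\begin{equation}\label{sizes}
|\bv|^2+|q^+|+|q^-|\leq C\alpha,\qquad |\bv|\,|q^-|\leq C\alpha^2 .
\end{equation}
For small $\alpha_0$ the lattice is thus locally close to a flat rectangular one, and we may expand in $\bv,q^\pm$, uniformly in $w_*$. The defects have no term linear in $\bv$, so they are $O(\alpha)$.

Regard $\psi=1+w$ and $N=n/b=2/\psi-1$ for a moment as independent fields. Their even parts, less the constants $\psi_*$ and $N_*$, are
\begin{equation}\label{actual}
q_\psi=q^+,\qquad q_N=-\frac{2q^+}{\psi_*^2}+\frac{2(\bv\cdot\zeta)^2}{\psi_*^3}+O(\alpha^2).
\end{equation}
By the reflection symmetry, each term in the expansion of $E_e$ or $H_x$ has an even number of odd factors. By (\ref{sizes}), all such terms are $O(\alpha^2)$ except those linear in $q_\psi,q_N$ and those quadratic in the gradients. The former are given by (\ref{conf}), (\ref{lin}), so
\begin{equation}\label{expand}
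\begin{aligned}
E_e&=\frac{b}{2\psi_*^2|e|}\,L_e\left(\frac{2N_*}{\psi_*}\,q_\psi+q_N\right)+W_e+O(\alpha^2),\\
H_x&=-4\psi_*\Delta q_\psi+W_x+O(\alpha^2).
\end{aligned}
\end{equation}
Here $|e|$ is the reference length, and $W_e,W_x$ are quadratic forms in the gradients of $\psi$ and $N$.

These forms can be found without differentiating any angles. For $\psi={\rm const}/|\zeta-\zeta_0|$, the lengths $\psi_x\psi_y|x-y|$ are those of the lattice inverted in a sphere, and so are flat (the M\"obius invariance of discrete conformal classes \cite{BPS}). If also $N$ is affine on the inverted lattice, then $E_e=H_x=0$ exactly. Such a pair exists with the same values and gradients at $p$ as our fields. The function $N$ in it has zero Hessian in the metric $\psi^4\delta_{kl}$. Up to $O(|\bv|^4)$, the even parts of this pair are therefore
\begin{equation}\label{flatpair}
q_\psi=\frac{Q}{\psi_*},\qquad q_N=-\frac{2}{\psi_*^3}\left[2(\bv\cdot\zeta)^2-\bv^2\zeta^2\right],\qquad Q\equiv\frac{3(\bv\cdot\zeta)^2-\bv^2\zeta^2}{2}.
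\end{equation}
Thus the effect of $W_e,W_x$ in (\ref{expand}) is to subtract (\ref{flatpair}) from (\ref{actual}). Using $N_*=(1-w_*)/\psi_*$ and $\Delta Q=0$, we get
\begin{equation}\label{master}
E_e=\frac{b}{\psi_*^4|e|}\,L_e\left(Q-w_*q^+\right)+O(\alpha^2),\qquad H_x=-4\psi_*\Delta w+O(\alpha^2).
\end{equation}

For the function $r_g/4r$, the value times the quadratic Taylor term is exactly $Q$. By (\ref{west}), $Q-w_*q^+$ is then a constant plus $O(r_g^2\rho^{-6})$, and $L_e$ annihilates the constant. Near the origin this bound is immediate, as $\alpha\sim r_g$ there. Since also $-\Delta w=\pi r_g\delta_{x0}$, we obtain (\ref{upper}).

It remains to solve the temporal equations exactly for small $r_g$. Replace $w$ by $w+\omega$, where $\omega(-x)=\omega(x)$, and put
\begin{equation}
\|\omega\|=\max_{j\leq2}\,\sup_x\,\rho^{3+j}|D^j\omega| .
\end{equation}
For $\|\omega\|\leq2r_g$, even with complex $\omega$, the estimate (\ref{west}) persists, and so does (\ref{master}). Hence $H_x=-4\psi_*[\Delta(w+\omega)+\R_x(\omega)]$, where $\R$ is even in $x$, analytic in $\omega$, and $|\R_x|\leq Cr_g^2\rho^{-6}$.

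For an even function $f$ with $|f|\leq\rho^{-6}$ define
\begin{equation}
(Kf)(x)=\sum_yf(y)\left[\tfrac12\Gr(x-y)+\tfrac12\Gr(x+y)-\Gr(x)\right].
\end{equation}
Then $-\Delta Kf=f-\delta_0\sum f$, and $\|Kf\|\leq C$. To see the latter, apply $D^j$ with $j\leq2$. For $|y|\leq\rho(x)/2$ the bracket is $O(|y|^2\rho^{-3-j})$, and $\sum|y|^2|f(y)|$ converges. The remaining $y$ contribute $O(\rho^{-4-j}\ln2\rho)$.

So the map $\omega\mapsto K\R(\omega)$ is bounded by $Cr_g^2$ on the ball $\|\omega\|\leq2r_g$. By Cauchy's estimate its Lipschitz constant on the ball $\|\omega\|\leq r_g$ is at most $Cr_g$. For small $r_g$ it has a real fixed point with $\|\omega\|\leq Cr_g^2$. At this point $H_x=4\psi_*(\pi r_g-\sum\R)\,\delta_{x0}$, and $E_e=O(\alpha^2)$ as before. This completes the proof of (I).

\section{Field equations in the next-to-leading order}\label{next}

We first specify the boundary condition at infinity. The linearized equations have one zero mode besides the displacements of vertices \cite{RocWil}. On any rectangular lattice the hyperdiagonal is the hypotenuse of every triangle containing it. Then $\partial A_t/\partial s_e=0$ for this edge, and its row and column in the Hessian of $I$ vanish. We allow for this mode. Let $\epsilon^{\rm lin}$ be the linearized defects of the solution of (\ref{poisson}), with the squared hyperdiagonals changed by any stationary $z=O(r^{-3})$ such that $Dz=O(r^{-4})$.

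A stationary lattice, given for large $r$, is called {\it asymptotically Schwarzschild} if, for some such $z$,
\begin{equation}\label{AS}
s-s^0\to0,\quad Ds=o(r^{-1}),\quad \epsilon_t-\epsilon_t^{\rm lin}=o(r^{-3}),\quad (\epsilon-\epsilon^{\rm lin})_t-(\epsilon-\epsilon^{\rm lin})_{t'}=o(r^{-4}).
\end{equation}
Here $s^0$ are the reference values, and $t'$ is the point reflection of $t$ in any one of its vertices. So the curvature and its first differences must approach their Schwarzschild values, while little is asked of the coordinates. The first two conditions admit, for instance, the $r^{-1/2}$ falloff of the Painlev\'e-Gullstrand shift. For static lattices we derive (\ref{AS}) below from ordinary falloff conditions.

The proof of (II) has three steps. We find a combination of the $E_e$ at each vertex that is quadratic in the curvature, sum it over a half-space, and evaluate the sum on the linearized solution. The first step is a quantitative form of the approximate Bianchi identity of Regge calculus, reviewed in \cite{DitHoh}.

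Fix a vertex $V$, and let $s$ stand for the squared lengths in its closed four-dimensional star. The point reflection $P$ in $V$ acts linearly on $s$ and fixes $s^0$; superscripts $\pm$ denote even and odd parts. Let $\epsilon(s)$ be the set of defects on the triangles containing $V$.

The flat stars, obtained by placing the vertices in Minkowski space, form an analytic submanifold $\F$. Its tangent space at $s^0$ is the kernel of $\d\epsilon$. Indeed, a variation of lengths is realized in each 4-simplex by a displacement of the vertices, unique up to an infinitesimal Poincar\'e transformation. If no defect arises in the first order, these displacements can be matched consistently from simplex to simplex, because the link of $V$ is simply connected.

Choose linear projections onto the kernel and onto the image of $\d\epsilon$ that commute with $P$. Applied to $s-s^0$ and to $\epsilon(s)$ respectively, they give analytic coordinates $(\varphi,k)$ near $s^0$. In these coordinates $P$ acts linearly and $\F=\{k=0\}$.

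Given $s$, take the flat star with the same $\varphi$, with vertex positions $X$. Expand its edge vector $X_{V+\zeta}-X_V$ over the basis $\frac12(X_{V+\be_\mu}-X_{V-\be_\mu})$, and let $Y_\zeta(s)$ be the component with $\mu=1$. Then $Y_\zeta(s^0)=\zeta^1$ and $Y_{-\zeta}(Ps)=-Y_\zeta(s)$. Define
\begin{equation}
F_V=\sum_\zeta Y_\zeta\,E_{V,V+\zeta}.
\end{equation}
This function is odd under $P$, and it vanishes on $\F$.

Its differential vanishes on $\F$ as well. Displacing $V$ by $\xi$ in a flat lattice changes $s_{V,V+\zeta}$ by $-2\xi\cdot(X_{V+\zeta}-X_V)$ and leaves every $E_e$ zero. By the symmetry of the Hessian of $I$, we have $\sum_\zeta(X_{V+\zeta}-X_V)\,\d E_{V,V+\zeta}=0$.

Thus every monomial in the Taylor series of $F_V$ has at least two factors $k$ and at least one odd factor. Hence
\begin{equation}\label{FV}
F_V=B(k^+,k^-)+O\left(|s-s^0|\,|k|\,|k^-|+|\varphi^-|\,|k|^2\right)
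\end{equation}
with a fixed bilinear form $B$.

The reflection of an edge is a translate of it, so $|Ps-s|$ and $|\varphi^-|$ are $O(|Ds|)$. The defects $\epsilon^{\rm lin}$ are $O(r^{-3})$. Their odd parts involve only $D^3u$ and $Dz$ and are $O(r^{-4})$. So (\ref{AS}) and (\ref{FV}) give
\begin{equation}\label{FB}
F_V=B_V+o(r^{-7}),\qquad B_V\equiv B(\epsilon^{{\rm lin}+},\epsilon^{{\rm lin}-}).
\end{equation}

For the second step, suppose that $E_e=O(r^{-6})$, and sum $F_V$ over the vertices of one leaf with $x^1>R$. The stars of the two ends of an edge differ by $O(|Ds|)$. Together with $Y_{-\zeta}(Ps)=-Y_\zeta(s)$, this shows that the two coefficients $Y$ of the edge add up to $o(r^{-1})$. The edges inside the half-space therefore contribute $o(R^{-4})$. Those crossing from $x^1=R+1$ to $x^1=R$ have $Y=-1+o(1)$. With (\ref{FB}) we find
\begin{equation}\label{flux}
\sum_{\rm cross}E_e=-\sum_{x^1>R}B_V+o(R^{-4}).
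\end{equation}

For the third step, consider the lattice (\ref{sol}), (\ref{static}) with $w$ replaced by $\lambda w$ and with $\lambda z$ added to the squared hyperdiagonals. Write $E_e=\lambda E^{(1)}_e+\lambda^2E^{(2)}_e+\dots$, and similarly for other quantities. Away from the source $E^{(1)}=0$, so the order $\lambda^2$ of (\ref{FV}) reads $B_V=\sum_\zeta\zeta^1E^{(2)}_{V,V+\zeta}$. By (I), $E^{(2)}=O(r^{-6})$ for $z=0$, and $z$ adds $O(r^{-4})$. The sums converge absolutely, and
\begin{equation}\label{flux2}
-\sum_{x^1>R}B_V=\sum_{\rm cross}E^{(2)}_e .
\end{equation}

To compute the right-hand side, change the distance between the planes $x^1=R$ and $R+1$ of the reference lattice from 1 to $h$, keeping the vertex values of $w$ and $z$. Set these values to zero outside a large cube of side $M$. The reference lattice is still rectangular, so $z$ drops out of the quadratic action. By (\ref{conf}), (\ref{lin}), only the temporal edges have $E^{(1)}\neq0$, and
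\begin{equation}\label{I2}
I^{(2)}=\frac12\sum_xH^{(1)}_xn^{(1)}_x=-b\,\D(u),\qquad \D(u)=\sum_{xy}c_{xy}(u_x-u_y)^2,\qquad u=2w .
\end{equation}

On the other hand, $\partial I/\partial h=\sum E_e\,\partial s_e/\partial h$. Only the crossing edges depend on $h$, and for them $\partial s_e/\partial h=2+O(\lambda)$ at $h=1$. Hence $\partial I^{(2)}/\partial h=2\sum_{\rm cross}E^{(2)}_e$. The cutoff affects this relation through $O(M)$ edges at the boundary of the cube, each contributing $O(M^{-2})$, so we may let $M\to\infty$.

In $\D$, the crossing axis edges have the weight $1/h$, and the axis edges within the two planes have $(1+h)/2$. Let $u_R$ be the restriction of $u$ to the plane $x^1=R$. With the norm of $l^2(\mathbb{Z}^2)$,
\begin{equation}
\frac{\partial\D}{\partial h}=-\|u_{R+1}-u_R\|^2+\frac12\sum_{i=2,3}\left(\|D_iu_R\|^2+\|D_iu_{R+1}\|^2\right).
\end{equation}
The Fourier transform of $\Gr$ in this plane is $e^{-\kappa R}/(2\sinh\kappa)$, where
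\begin{equation}
2\cosh\kappa-2=\sigma\equiv4\sin^2(p_2/2)+4\sin^2(p_3/2),\qquad \kappa\geq0 .
\end{equation}
Relative to $e^{-(2R+1)\kappa}/(2\sinh\kappa)^2$, the two terms give $-\sigma+\sigma\cosh\kappa=\sigma^2/2$. In the continuum they would cancel. Since $\sigma^2/(2\sinh\kappa)^2=\tanh^2(\kappa/2)$ and $u=2\pi r_g\Gr$, we get
\begin{equation}\label{exactflux}
\sum_{\rm cross}E^{(2)}_e=-\pi^2b\,r_g^2\int_{-\pi}^{\pi}\int_{-\pi}^{\pi}\frac{\d^2p}{(2\pi)^2}\,\tanh^2\frac{\kappa}{2}\;e^{-(2R+1)\kappa}.
\end{equation}

At large $R$ only small $p$ matter, where $\kappa\approx|p|$, and the integral is asymptotic to $\frac1{8\pi}\int_0^\infty p^3e^{-2Rp}\d p=3/(64\pi R^4)$. Together with (\ref{flux}), (\ref{flux2}), this is (\ref{sumrule}).

Eight edges cross per site of the plane. If $|E_e|\leq C_0\alpha^2$ at large $r$, the sum in (\ref{sumrule}) is at most
\begin{equation}
8C_0r_g^2\int\frac{\d^2y}{(R^2+y^2)^3}=\frac{4\pi C_0r_g^2}{R^4}
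\end{equation}
in modulus, up to $o(R^{-4})$. Hence $C_0\geq3b/256$. If no such $C_0$ exists, (\ref{lower}) holds trivially. This proves (II).

We now check the condition (\ref{AS}) for static lattices. Suppose that, for some smooth metric $g_{kl}$ evaluated at the midpoints of the edges,
\begin{equation}\label{falloff}
\begin{aligned}
&\ell_e^2=g_{kl}e^ke^l+o(r^{-2}),\qquad \partial^j(g_{kl}-\delta_{kl})=o(r^{-j})\quad(j\leq2),\\
&D^j\left(n/b-1+r_g/2r\right)=o(r^{-1-j})\quad(j\leq3),
\end{aligned}
\end{equation}
and that $E_e=O(r^{-6})$ on the spatial edges. The first two conditions in (\ref{AS}) are clear.

Near a vertex $x$, write $\ell_e^2=g_{kl}(x)e^ke^l+\eta_e$, so that $\eta^-=o(r^{-1})$ and $\eta^+=o(r^{-2})$. Write $n$ as an affine function, with the central-difference gradient $\bc=O(r^{-2})$, plus a remainder $\tilde n$. The parts $\tilde n^+=O(r^{-3})$ and $\tilde n^-=O(r^{-4})$ agree with those of $-bu$ up to $o(r^{-3})$ and $o(r^{-4})$.

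Up to $o(r^{-4})$, the defect (\ref{epsf}) equals $J_f\tilde n$, computed in the constant metric $g_{kl}(x)$, plus a term bilinear in $\eta$ and $\bc$. This term is $o(r^{-3})$. Since the linear function is odd, the odd part of this term contains only $\eta^+$ and is $o(r^{-4})$. So the $\epsilon_f$ satisfy (\ref{AS}) with $z=0$.

Equation (\ref{Ee}) expresses $\epsilon_e$ through the $\epsilon_f$ up to $O(r^{-6})$. The coefficients tend to their reference values and have odd parts $o(r^{-1})$, and $\epsilon^{\rm lin}$ obeys the limiting relation. So the $\epsilon_e$ satisfy (\ref{AS}) as well.

It follows that {\it no static lattice with the falloff (\ref{falloff}) and $r_g>0$ solves the Regge equations outside a bounded region}. Moreover, the lattices of (I) obey (\ref{falloff}), so their residual is exactly of the order $r^{-6}$.

Finally, the failure in the second order is not peculiar to the cubic lattice. Take any periodic triangulation of Euclidean 3-space and a solution $u$ of (\ref{poisson}) with square-summable differences and $\D(u)\neq0$. Displace finitely many spatial vertices by $\xi$. As above, $-b\,\delta_\xi\D(u)=\sum E^{(2)}_e\delta_\xi s_e$. A second-order correction of the lengths does not change this sum, because $\delta_\xi s$ is a null vector of the Hessian. So $\delta_\xi\D(u)=0$ is necessary for a solution; this is the consistency condition of \cite{DitHoh}.

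Now use Derrick's scaling argument \cite{Der}. Let $\xi$ be the dilation, cut off smoothly between the radii $M$ and $2M$. The weights $c_{xy}$ are homogeneous of degree one, and their variations are bounded uniformly in $M$. So $\delta_\xi\D(u)\to\D(u)\neq0$ as $M\to\infty$, and the first-order solution cannot be continued to the second order on that triangulation.

\section{Conclusion}

For static lattices the four-dimensional Regge equations reduce exactly to (\ref{Ee}), (\ref{Hx}). The lengths (\ref{sol}), (\ref{static}) solve them with a relative error $\alpha=(r_g/\rho)(a/\rho)^2$. The finite-difference solution of \cite{K1} leaves out terms of relative order $a/r$, which are of order one at the center. Here the only expansion parameter is the defect angle. For $r_g\ll a$, the finiteness of the curvature at the source thus becomes a controlled statement, with the values (\ref{center}).

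The remaining error has a mechanical meaning. Multiplied by $2a/(8\pi Gb)$, the sum (\ref{sumrule}) is the force exerted on the vertices beyond the plane $x^1=R$. It is directed towards the mass and has the magnitude
\begin{equation}
\frac{3}{64}\,\frac{Gm^2a^2}{R^4}.
\end{equation}
A stationary Schwarzschild field on an asymptotically uniform lattice therefore cannot be a stationary point of the Regge action alone. Any mechanism that keeps such a lattice in place, for example the functional measure in \cite{K1,K6}, has to balance this force.

For $r_g\gtrsim a$, the construction (I) covers only the region outside the horizon where $\alpha$ is small. The interior, which \cite{K1} treats in the finite-difference approximation, is not covered. The bound (II) does not apply to lattices that change with time, such as a freely falling one, or whose spacing grows with the distance. Whether such lattices carry exact solutions close to the Schwarzschild one remains open.

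\end{document}
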